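# The Optimal Metric Distortion of Majoritarian Randomized Social Choice Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A randomized social choice function (RSCF) is majoritarian if it only uses the majority relation. Frank and Lederer showed that the best metric distortion of such rules tends to $4$ as the number of alternatives $m$ grows, and Kizilkaya, Kalayci, Kempe, and Micha recently proved an upper bound of $4-\frac1m$. We show that the optimum is at most $4-\frac3m$ for every $m\ge3$, with equality if and only if $m$ is not a multiple of four. For multiples of four, we prove the upper bound $4-\frac{3(m+3)}{m^2+3m-1}$, which is exact for $m=4$ and tight up to $O(m^{-5})$ in general. For all sufficiently large multiples of four, we describe the optimum exactly by a recursion. Finally, we show that ex post efficient majoritarian RSCFs can guarantee $4-\frac2m$, and that this is optimal whenever $m\equiv2\pmod4$.

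## 1 Introduction

Groups often have to pick one of several alternatives knowing only how their members rank them. A *randomized social choice function (RSCF)* turns these rankings into a lottery from which the winner is drawn. *Metric distortion* measures the quality of such a rule (Anshelevich et al., 2018). The rankings are assumed to stem from distances in an unknown metric space, and the expected total distance between the voters and the winner is compared to that of the best alternative.

Many classical rules are *majoritarian*: they only ask who wins each pairwise majority comparison. Frank and Lederer (2024) proved that C1 maximal lottery rules, which are majoritarian, have metric distortion at most $4$. They also proved that no majoritarian RSCF on $m$ alternatives does better than $4-\frac3m$ for odd $m$, or than $4-\frac3{m-1}$ for even $m$. They verified by computer that this lower bound is attained for odd $m\le9$, but the optimum for general $m$ remained unknown.

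**Our Contribution.** Firstly, we show that a majoritarian RSCF achieves metric distortion $4-\frac3m$ for every $m\ge3$ (Theorem 1). This settles all odd $m$. A new construction shows that the bound is also tight for $m\equiv2\pmod4$.

Secondly, we prove that the optimum is strictly smaller when $4$ divides $m$ (Theorem 2). We obtain the exact value for $m=4$ and explicit bounds that differ by $O(m^{-5})$ in general. For sufficiently large $m$, the exact value is given by a recursion. We do not compute the threshold from which this recursion applies or its finitely many initial values.

Finally, we show that optimal rules must sometimes select Pareto-dominated alternatives when $m\ge10$. If this is forbidden, the optimum is $4-\frac2m-O(m^{-2})$ (Theorem 3).

**Related Work.** Table 1 compares our results with the known bounds.

| | Previous LB | Previous UB | Optimum |
|---|---|---|---|
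| $m$ odd | $4-\frac3m$ | $4-\frac1m$ | $\mathbf{4-\frac3m}$ |
| $m\equiv2\pmod4$ | $4-\frac3{m-1}$ | $4-\frac1m$ | $\mathbf{4-\frac3m}$ |
| $m\equiv0\pmod4$ | $4-\frac3{m-1}$ | $4-\frac1m$ | $\mathbf{4-\frac3m-\frac3{m^3}+O(m^{-4})}$ |

*Table 1: Lower and upper bounds for majoritarian RSCFs and general $m$. The last column is established here.*

The upper bound $4-\frac1m$ is due to Kizilkaya et al. (2026), whose rule coincides with the Uncovered Set Min-Cover rule of Anshelevich and Postl (2017). More information permits lower distortion. With access to majority margins, the optimum for unbounded $m$ is $3$ (Goel et al., 2017; Charikar et al., 2024). With full rankings, it lies between $2.112$ (Charikar and Ramakrishnan, 2022) and $2.1248$ (Cai et al., 2026).

We build on Frank and Lederer's reduction of the problem to distances in the majority relation. Its dual asks for a vertex of small *weighted* average distance in a tournament. For uniform weights, Ai et al. (2020) solved this using Landau's (1953) observation that a vertex of maximum out-degree is a king. For general weights, kings no longer suffice. Our parity arguments are in the spirit of those used for tournament games by Fisher and Ryan (1992) and Laffond et al. (1993).

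## 2 Model

A *profile* $R$ lists strict rankings of a set $X$ of $m\ge3$ alternatives, one for each of finitely many voters. We write $x\succsim_R y$ if at least half of the voters rank $x$ above $y$. An RSCF $f$ assigns to each profile a lottery on $X$. It is *majoritarian* if $f(R)$ is determined by $\succsim_R$.

### 2.1 Metric Distortion

A pseudometric $d$ on the voters and alternatives is *consistent* with $R$ if $d(v,x)\le d(v,y)$ whenever voter $v$ ranks $x$ above $y$. Let $sc(x,d)=\sum_v d(v,x)$. For a lottery $p$, we define
$$\mathit{dist}(p,R)=\sup_{d\text{ consistent}}\frac{\sum_x p(x)\,sc(x,d)}{\min_x sc(x,d)},$$
where $0/0=1$ and $z/0=\infty$ for $z>0$. Let $\mathit{dist}_m(f)$ be the supremum of $\mathit{dist}(f(R),R)$ over all profiles with $m$ alternatives. We denote by $\mathit{opt}_m$ the infimum of $\mathit{dist}_m(f)$ over all majoritarian RSCFs.

Let $\mathit{md}(x,y)$ be the length of a shortest path from $x$ to $y$ in $\succsim_R$, or $\infty$ if there is none. Let $\mathit{md}(p,y)$ be its expectation when $x$ is drawn from $p$.

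**Proposition 1** (Frank and Lederer, 2024). *For every majoritarian RSCF $f$ and every profile $R$ on $m\ge3$ alternatives,*
$$\mathit{dist}(f(R),R)\le1+2\max_y \mathit{md}(f(R),y)\le \mathit{dist}_m(f).$$

As they observe, it follows that the rule $f^*$ that minimizes $\max_y \mathit{md}(p,y)$ attains $\mathit{opt}_m$. This rule can be computed by linear programming.

### 2.2 Tournaments

In a tournament $T$, we write $x\to y$ if $x$ beats $y$. We set $\mathit{val}(T)=1+2\min_p\max_y \mathit{md}(p,y)$, with distances taken in $T$. Breaking majority ties cannot decrease distances, and every tournament is a majority relation (McGarvey, 1953). Proposition 1 therefore gives
$$\mathit{opt}_m=\max\{\mathit{val}(T):T\text{ is a tournament on }m\text{ alternatives}\}.$$

The *matrix* $A$ of $T$ is the skew-symmetric matrix with $A_{xy}=1$ if $x\to y$. An alternative $y$ *covers* $x$ if $\mathit{md}(x,y)\ge3$. Equivalently, $y$ beats $x$ and everything that $x$ beats. Covering is a strict partial order.

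A *$k$-king* reaches every alternative in at most $k$ steps, and a *king* is a $2$-king. The kings are exactly the uncovered alternatives, and every other alternative is covered by a king.

We write $\mathbf1$ for the all-ones vector, $\mathbf1_S$ for the indicator vector of $S$, and $|\cdot|$ for the Euclidean norm of a vector. A tournament is *regular* if $A\mathbf1=0$. Regular tournaments exist for every odd order.

## 3 Analysis of Majoritarian RSCFs

Fix a tournament on $X$ and let $M_{xy}=3-2\,\mathit{md}(x,y)$. A *weighting* is a vector $q\in\mathbb R^X_{\ge0}$. We write $q(S)=\sum_{x\in S}q_x$ and $Q=q(X)$. For $k\in\{2,3\}$, we call $q$ *$k$-feasible* if $(Mq)_x\le3$ for every $k$-king $x$. Our first two lemmas turn weightings into upper and lower bounds.

**Lemma 1.** *If $Q\le\Phi$ for every $k$-feasible weighting, then some lottery $p$ on the $k$-kings satisfies $1+2\,\mathit{md}(p,y)\le4-3/\Phi$ for all $y$.*

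*Proof.* By linear programming duality, there is a vector $\pi\ge0$ on the $k$-kings with $3\sum_x\pi_x\le\Phi$ and $\sum_x\pi_xM_{xy}\ge1$ for all $y$. Its normalization $p$ satisfies $3-2\,\mathit{md}(p,y)\ge3/\Phi$. ∎

A *template* is a tournament matrix $\bar A$ together with multiplicities $w_i\in\{1,2\}$ that sum to $m$. We associate with it the matrix $H=\bar A+\operatorname{diag}(3/w_i)$.

**Lemma 2.** *If a template admits a nonzero vector $s\ge0$ with $Hs\le3\cdot\mathbf1$, then $\mathit{opt}_m\ge4-3/(\mathbf1^\top s)$.*

*Proof.* Keep each vertex $i$ with $w_i=1$ and give it weight $s_i$. Replace each vertex with $w_i=2$ by two copies $y_i\to x_i$ of weights $s_i/4$ and $3s_i/4$. Call the resulting weighting $q$.

Since $y_i$ covers $x_i$, the two copies contribute $\frac34s_i+\frac34s_i=\frac32s_i$ to $(Mq)_{y_i}$ and at most $\frac94s_i-\frac34s_i=\frac32s_i$ to $(Mq)_{x_i}$. Moreover, $M_{xy}\le A_{xy}$ for $x\ne y$. Thus $Mq\le3\cdot\mathbf1$. Averaging over $y$ with weights $q_y$ shows that every lottery $p$ satisfies $3-2\,\mathit{md}(p,y)\le3/Q$ for some $y$. ∎

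It remains to bound the total weight of feasible weightings. Let $q$ be $2$-feasible, which holds in particular if it is $3$-feasible. Define $\delta_x=3-(Aq)_x$. Skew-symmetry and feasibility give
$$\sum_xq_x\delta_x=3Q,\qquad\delta_y\ge3q_y\ \text{ for every king }y.\tag{1}$$
If $y$ covers $x$, let $Z(y,x)=\{z:y\to z\to x\}$. Comparing rows $x$ and $y$ of $A$ gives
$$\delta_x=\delta_y+q_x+q_y+2q(Z(y,x)).\tag{2}$$
In particular, $\delta_x\ge0$ for all $x$.

Suppose that each covered alternative is assigned to a king that covers it. A king and the alternatives assigned to it form a *cluster*. Consider a cluster $K$ with king $y$, and put $a=q_y$ and $b=q(K)-a$. For $x\in K\setminus\{y\}$, the set $Z(y,x)$ contains all members of $K\setminus\{y\}$ that beat $x$. Hence (1) and (2) imply
$$\sum_{x\in K}q_x\delta_x\ge3a^2+4ab+b^2\ge q(K)^2.\tag{3}$$
This estimate is too weak for clusters of size two. The next lemma gives a better one by choosing the assignment carefully.

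**Lemma 3.** *Let $q$ be $3$-feasible and let $x$ be covered.*

1. *If $x$ is a $3$-king, then $\delta_x\ge2q_y+\frac53q_x$ for some king $y$ that covers $x$.*
2. *If $x$ is not a $3$-king and $Q>3$, then $\delta_x\ge3q_y+q_x+\frac{Q-3}2$ for some king $y$ that covers $x$.*

*Proof.* **Claim (1):** Let $C$ be the set of alternatives that cover $x$. For $y\in C$, put $\varphi(y)=q_y+2q(\{z\in C:y\to z\})$. Since $\sum_{y\in C}q_y\varphi(y)=q(C)^2$, we have $\max\varphi\ge q(C)$. If $y'$ covers $y\in C$, then $y'\in C$ and $\varphi(y')\ge\varphi(y)$. Hence some king $y$ maximizes $\varphi$.

With $h=q(Z(y,x))$, it follows that $q(C)\le q_y+2h$. The feasibility constraint of $x$ reads $3q_x+(Aq)_x-2q(C)\le3$, so
$$\delta_x\ge3q_x-2q_y-4h.$$
On the other hand, (1) and (2) give $\delta_x\ge q_x+4q_y+2h$. Combining these two bounds with coefficients $\frac13$ and $\frac23$ proves the claim.

**Claim (2):** Choose $y$ with $\mathit{md}(x,y)\ge4$. If $y'$ covers $y$, then everything that beats $y'$ beats $y$, so $\mathit{md}(x,y')\ge4$ as well. We may thus assume that $y$ is a king.

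Let $U=\{u:u\to y\}$, $W=\{x\}\cup\{z:x\to z\}$, and $h=q(Z(y,x))$. The sets $\{y\}$, $U$, $W$, and $Z(y,x)$ partition $X$. The set $U$ is nonempty, as otherwise the constraint of $y$ implies $Q\le3$.

By skew-symmetry, some $u\in U$ satisfies $\sum_{z\in U}A_{uz}q_z\ge0$. Since $\mathit{md}(x,y)\ge4$, this $u$ beats all of $W$. Therefore $3\ge(Aq)_u\ge q_y+q(W)-h$, and
$$\delta_y=3+Q-q_y-2q(W)-2h\ge Q-3+q_y-4h.$$
Averaging this with $\delta_y\ge3q_y$ gives $\delta_y\ge\frac{Q-3}2+2q_y-2h$. The claim follows from (2). ∎

We define the *excess* of a cluster by $e(K)=\sum_{x\in K}(q_x\delta_x-6q_x+3)$. By (1),
$$\sum_Ke(K)=3(m-Q).\tag{4}$$

**Lemma 4.** *Let $q$ be $3$-feasible, and assume that $Q\ge6$ or that all alternatives are $3$-kings. Form the clusters according to Lemma 3. Let $K$ be a cluster with king $y$, and put $a=q_y$ and $b=q(K)-a$.*

1. *If $|K|=1$, then $e(K)\ge3(a-1)^2$.*
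2. *If $K=\{y,x\}$ and $x$ is a $3$-king, then, with $\lambda=\frac b3-a$ and $h=q(Z(y,x))$,*
$$e(K)\ge\tfrac32(a+b-2)^2+\tfrac32\lambda^2+2b\max\{h-\lambda,0\}.$$
3. *If $K=\{y,x\}$ and $x$ is not a $3$-king, then $e(K)\ge\frac34$.*
4. *If $|K|\ge3$, then $e(K)\ge(q(K)-3)^2+3(|K|-3)$.*

*In particular, $Q\le m$.*

*Proof.* The first and fourth claims follow from (1) and (3), respectively.

For the second claim, Lemma 3 and the bound $\delta_x\ge4a+b+2h$ give $\delta_x\ge2a+\frac53b+2\max\{h-\lambda,0\}$. Now use $\delta_y\ge3a$ and the identity $3a^2+2ab+\frac53b^2=\frac32(a+b)^2+\frac32\lambda^2$.

For the third claim, we have $Q\ge6$, so $\delta_x\ge3a+b+\frac32$. Hence
$$e(K)\ge3(1-a)^2+b^2+3ab-\tfrac92b+3=3\left(1-a-\tfrac b2\right)^2+\tfrac14(b-3)^2+\tfrac34.$$
All excesses are thus nonnegative, and (4) yields $Q\le m$. ∎

**Theorem 1.** *The following hold for every $m\ge3$.*

1. *$\mathit{opt}_m\le4-\frac3m$.*
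2. *If $4$ does not divide $m$, then $\mathit{opt}_m=4-\frac3m$.*

*Proof.* **Claim (1):** If $m\ge6$ or all alternatives are $3$-kings, Lemma 4 rules out $3$-feasible weightings with $Q>m$, and Lemma 1 applies.

It remains to consider $m\le5$. If $T'$ is the top strong component of $T$, then $\mathit{val}(T)\le\max\{3,\mathit{val}(T')\}$. It thus suffices to treat strong tournaments. A single vertex and the $3$-cycle have value at most $3$.

The unique strong tournament on four vertices has arcs $x_1\to x_2$ and $\{x_1,x_2\}\to x_3\to x_4\to\{x_1,x_2\}$. The lottery $\frac19(3,1,2,3)$ has expected distance $\frac{10}9$ to every vertex. This proves $\mathit{opt}_4\le\frac{29}9<4-\frac34$.

Finally, a strong tournament on five vertices that are not all $3$-kings consists of a path $x_1\to\dots\to x_5$ with all other arcs pointing backwards. The lottery $\frac15(0,0,1,2,2)$ has expected distances $1,\frac65,\frac65,1,\frac45$. The value is thus at most $4-\frac35$.

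**Claim (2):** If $m$ is odd, take a regular template of order $m$ with all $w_i=1$, as Frank and Lederer do. If $m\equiv2\pmod4$, take a regular template of order $m/2$ with all $w_i=2$. In both cases $Hw=3\cdot\mathbf1$, so Lemma 2 applies with $s=w$. ∎

## 4 Multiples of Four

If $4$ divides $m$, neither template from the last proof exists. To analyze this case, we first show that every nearly optimal weighting comes from a template.

**Lemma 5.** *Let $m\ge8$ and let $q$ be $3$-feasible with $Q\ge m-\frac1{11}$. Then there are a template and a vector $s$ such that $Hs\le3\cdot\mathbf1$, $\mathbf1^\top s=Q$, and $s_i\ge w_i/2$ for all $i$.*

*Proof.* By (4) and Lemma 4, every cluster has excess at most $\frac3{11}$. Hence clusters have at most three elements, and both members of a cluster of size two are $3$-kings.

**Step 1: No cluster has size three.** Suppose that $K=\{y,x_1,x_2\}$ has king $y$, that $x_1\to x_2$, and that the weights are $a,b_1,b_2$. Lemma 4 gives $q(K)<3.6$, so $\frac23b_i<2.4<\frac{Q-3}2$. Both cases of Lemma 3 therefore yield $\delta_{x_i}\ge2a+\frac53b_i$.

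Also $\delta_{x_2}\ge4a+2b_1+b_2$ by (2). Combining the two bounds for $x_2$ with coefficients $\frac16$ and $\frac56$ gives $\delta_{x_2}\ge\frac{11}3a+\frac53b_1+\frac{10}9b_2$. With $c=3b_1-b_2$, we obtain
$$\sum_{x\in K}q_x\delta_x-\tfrac{25}{24}q(K)^2\ge\tfrac{47}{24}a^2-\tfrac1{36}ac+\tfrac5{72}c^2+\tfrac{14}9ab_2\ge0.$$
Thus $e(K)\ge\frac{25}{24}q(K)^2-6q(K)+9\ge\frac9{25}>\frac3{11}$, a contradiction.

**Step 2: $Z(y,x)=\emptyset$ for every cluster $\{y,x\}$.** We use the notation of Lemma 4. A singleton cluster has weight at least $1-1/\sqrt{11}>\frac12$. For a cluster of size two, $(a+b-2)^2+\lambda^2\le\frac2{11}$. Hence $\frac43b-2=(a+b-2)+\lambda\ge-2/\sqrt{11}$, so $b>1$. Moreover $h<\frac12$, since otherwise $e(K)\ge\frac32\lambda^2+1-2\lambda\ge\frac13$.

Consequently, a set $Z(y,x)$ can only contain kings $y'$ of other clusters $\{y',x'\}$ of size two. Suppose that it contains such a $y'$. Since $y\to y'$ and $y'$ covers $x'$, we have $y\to x'$. If $x'\to x$, then $x'\in Z(y,x)$. If $x\to x'$, then $x\in Z(y',x')$. Both are impossible.

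**Step 3: The template.** By Step 2, the members of a cluster beat the same alternatives outside of it. Contracting the clusters $K_i$ gives a template with $w_i=|K_i|$. We put $s_i=q(K_i)$, which is at least $w_i/2$.

For singletons, $(Hs)_i\le3$ follows from (1). For $K_i=\{y,x\}$, we have $3-(\bar As)_i=\delta_y+b=\delta_x-a$. Therefore
$$3-(\bar As)_i\ge\tfrac14(3a+b)+\tfrac34\left(a+\tfrac53b\right)=\tfrac32s_i.\qquad∎$$

The best templates are built from the following objects. A *signed tournament* of odd order $r$ is a pair $(B,\sigma)$, where $B$ is the matrix of a regular tournament and $\sigma\in\{\pm1\}^r$ satisfies $\mathbf1^\top\sigma=\pm1$. Its *vector* is $v=(I+\frac23B)^{-1}\sigma$, and its *value* is
$$g(B,\sigma)=\sigma^\top v=|v|^2=r-|\sigma-v|^2.\tag{5}$$
The inverse exists and these equalities hold by skew-symmetry. Negating $\sigma$ does not change the value. Let $G(r)\le r$ be the largest value of a signed tournament of order $r$.

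For odd $r\ge3$, let $r_3$ be the odd number among $\frac{r\pm1}2$. Write $r-r_3=r_1+r_2$ with $r_1,r_2$ odd and $r_2-r_1\in\{0,2\}$. Define $g_1=1$ and
$$g_r=r-\frac4{\Lambda(g_{r_1},g_{r_2},g_{r_3})},\qquad\text{where }\ \Lambda(a_1,a_2,a_3)=a_3+\frac{a_1a_2+9/4}{a_1+a_2}.$$
The next proposition is proved in the appendix.

**Proposition 2.** *The following hold for odd $r$.*

1. *$G(r)\ge g_r$ for all $r$, and $g_r=r-\frac{32}{5r}+O(r^{-2})$.*
2. *For all sufficiently large $r$, we have $G(r)=r-4/\Lambda(G(r_1),G(r_2),G(r_3))$. Moreover, $G(r)-g_r=O(r^{-k})$ for every fixed $k$.*

**Theorem 2.** *Let $m$ be a multiple of four, let $r=\frac m2-1$, and let*
$$F_m(g)=4-\frac3{m-\frac1{5+2g}}.$$

1. *For every such $m$,*
$$F_m(g_r)\le F_m(G(r))\le \mathit{opt}_m\le F_m(r)=4-\frac{3(m+3)}{m^2+3m-1}<4-\frac3m.$$
*In particular, $\mathit{opt}_4=\frac{29}9$.*
2. *If $m$ is sufficiently large, then $\mathit{opt}_m=F_m(G(r))$.*

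*Proof.* **Claim (1), lower bound:** Let $(B,\sigma)$ be a signed tournament of order $r$ with $\mathbf1^\top\sigma=1$, vector $v$, and value $g$. We define a template $T(B,\sigma)$. The vertices $j$ of $B$ get multiplicity $2$. We add vertices $\alpha\to\beta$ of multiplicity $1$ and set $\bar A_{j\alpha}=\sigma_j$ and $\bar A_{j\beta}=-\sigma_j$.

With $\theta=\frac1{5+2g}$, put
$$s_\alpha=1+2\theta,\qquad s_\beta=1-\theta,\qquad s_j=2-2\theta v_j.$$
These numbers are positive because $|v_j|\le\sqrt g$. We compute
$$(Hs)_\alpha=2+\theta(5+2g),\qquad(Hs)_\beta=4-\theta(5+2g),\qquad(Hs)_j=3-3\theta\sigma_j+3\theta\sigma_j.$$
Thus $Hs=3\cdot\mathbf1$. Regularity gives $\mathbf1^\top v=1$, so $\mathbf1^\top s=m-\theta$. Lemma 2 now yields $\mathit{opt}_m\ge F_m(g)$. The first inequality of the claim holds because $F_m$ is increasing.

**Claim (1), upper bound:** The case $m=4$ was handled in the proof of Theorem 1. Let $m\ge8$, let $q$ be $3$-feasible, and put $\Delta=m-Q$. By Lemma 1, it suffices to show $\Delta\ge\frac1{m+3}$. We may assume that $\Delta\le\min\{\frac1{11},\frac2{m+3}\}$.

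Take the template and the vector $s$ from Lemma 5. Define
$$\rho=3\cdot\mathbf1-Hs\ge0,\qquad z=w-s,\qquad u=\bar Aw,\qquad\|z\|^2=\sum_iz_i^2/w_i.$$
Then $Hz=u+\rho$. Skew-symmetry gives $s^\top\rho=3Q-3\sum_is_i^2/w_i=3\Delta-3\|z\|^2$, so
$$\Delta\ge\|z\|^2+\tfrac16\sum_iw_i\rho_i.\tag{6}$$
By the Cauchy–Schwarz inequality,
$$|u_i|\le\sqrt{(m-w_i+9/w_i)\Delta}+6\Delta/w_i.$$
This is less than $2$ if $w_i=2$ and less than $3$ if $w_i=1$. Since $u_i\equiv m-w_i\pmod2$, we get $u_i=0$ in the first case and $u_i=\pm1$ in the second.

If all multiplicities were $2$, each $u_i$ would be twice a sum of $r$ signs. This is nonzero because $r$ is odd. Hence some vertex has multiplicity $1$, and there are at least two such vertices because $m$ is even.

Let $i,j$ be any two of them and put $c_l=u_iH_{il}+u_jH_{jl}$. Then $\{|c_i|,|c_j|\}=\{2,4\}$, all other entries satisfy $|c_l|\le2$, and $c^\top z\ge2-\rho_i-\rho_j$. The vector $z^*$ with $z_l^*=\frac{w_lc_l}{2(m+3)}$ satisfies $\|z^*\|^2\le\frac{20+4(m-2)}{4(m+3)^2}=\frac1{m+3}$. Using (6), we obtain
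$$0\le\|z-z^*\|^2\le\|z\|^2-\frac{2-\rho_i-\rho_j}{m+3}+\frac1{m+3}\le\Delta-\frac1{m+3}.\tag{7}$$

**Claim (2):** Let $\theta^*=\frac1{5+2G(r)}$. By Proposition 2, $\theta^*=\frac1{m+3}+O(m^{-3})$. By Lemma 1, it suffices to rule out $\Delta<\theta^*$, so suppose that this inequality holds. For large $m$, the preceding analysis applies.

By (7), for any two vertices $i,j$ of multiplicity $1$, one of $(m+3)|z_i|$ and $(m+3)|z_j|$ is $1+o(1)$ and the other is $2+o(1)$. This cannot hold for all pairs among three vertices. Hence there are exactly two such vertices, say $\alpha\to\beta$.

Let $B$ be the matrix of the remaining $r$ vertices and let $\sigma_j=\bar A_{j\alpha}$. We have $0=u_j=\sigma_j+\bar A_{j\beta}+2(B\mathbf1)_j$, where $(B\mathbf1)_j$ is even. Thus $\bar A_{j\beta}=-\sigma_j$ and $B\mathbf1=0$. Further, $u_\alpha=1-2\cdot\mathbf1^\top\sigma=\pm1$ and $\mathbf1^\top\sigma$ is odd, so $\mathbf1^\top\sigma=1$. The template is therefore $T(B,\sigma)$.

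The matrix $H^\top$ belongs to $T(-B,\sigma)$ with $\alpha$ and $\beta$ exchanged. The proof of the lower bound gives $s'\ge0$ with $H^\top s'=3\cdot\mathbf1$ and $\mathbf1^\top s'\le m-\theta^*$. Hence $3Q=s'^\top Hs\le3(m-\theta^*)$, which contradicts $\Delta<\theta^*$. ∎

**Remark 1.** Claim (1) is already precise for small $m$. For instance, $g_3=\frac{31}{21}$ gives $3.619<\mathit{opt}_8<3.621$. Along the multiples of four, Claim (2) and Proposition 2 show that the explicit number $F_m(g_r)$ differs from $\mathit{opt}_m$ by $O(m^{-k})$ for every fixed $k$. In particular,
$$\mathit{opt}_m=4-\frac{3(m+3)}{m^2+3m-1}-\frac{384}{5m^5}+O(m^{-6}).$$

## 5 Ex Post Efficiency

Our upper bounds use lotteries that may select covered alternatives, and covering is closely tied to Pareto dominance (Brandt et al., 2016). An alternative $y$ *Pareto-dominates* $x$ if all voters rank $y$ above $x$. An RSCF is *ex post efficient* if it never gives positive probability to a Pareto-dominated alternative. We finally quantify the cost of this requirement.

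**Theorem 3.** *The following hold.*

1. *Some ex post efficient majoritarian RSCF $f$ satisfies $\mathit{dist}_m(f)\le4-\frac2m$ for all $m\ge3$.*
2. *If $m\ge m'\ge6$ and $m'\equiv2\pmod4$, every ex post efficient majoritarian RSCF $f$ satisfies $\mathit{dist}_m(f)\ge4-\frac2{m'}$.*

*Proof.* **Claim (1):** Sort the alternatives by decreasing number of strict majority wins minus losses, using a fixed order for equal scores. Break majority ties in favor of the earlier alternative. If $y$ Pareto-dominates $x$, then $y$ beats $x$ and does at least as well as $x$ against every third alternative. Hence $y$ comes earlier and covers $x$ in the resulting tournament. It thus suffices to find a suitable lottery on the kings.

Let $q$ be $2$-feasible and form clusters arbitrarily. By (1) for singletons and (3) for all other clusters, $\sum_{x\in K}q_x\delta_x\ge2q(K)^2/|K|$. The Cauchy–Schwarz inequality gives $3Q\ge2Q^2/m$, so $Q\le\frac32m$. Lemma 1 and Proposition 1 complete the proof.

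**Claim (2):** Let $n=m'/2$ and take a profile on $y_1,\dots,y_n$ whose majority relation is a regular tournament. In every ranking, insert $x_i$ directly below $y_i$, and append $m-m'$ further alternatives at the bottom. An ex post efficient RSCF can only choose among the $y_i$. For each $i$,
$$\frac1n\sum_j \mathit{md}(y_i,x_j)\ge\frac1n\left(1+\frac{3(n-1)}2\right)=\frac32-\frac1{m'}.$$
The claim follows from Proposition 1. ∎

**Remark 2.** For $m\ge10$, we can choose $m'\ge m-3>\frac23m$. Hence no majoritarian RSCF that attains $\mathit{opt}_m$ for some $m\ge10$ is ex post efficient.

## 6 Conclusion

We have shown that the optimal metric distortion of majoritarian RSCFs equals $4-\frac3m$ exactly when $m$ is not a multiple of four. For multiples of four, a parity obstruction lowers the optimum by about $3/m^3$, and the exact value eventually follows a recursion. Ex post efficiency raises the optimum to about $4-\frac2m$. It remains open to determine $\mathit{opt}_m$ exactly for small multiples of four starting at $m=8$, as well as the initial values of the recursion.

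## A Proof of Proposition 2

We first give a way to combine three signed tournaments and then show that every large optimal signed tournament arises in this way.

Let $\gamma=\frac32$, and let $E$ be the skew-symmetric $3\times3$ matrix with $E_{12}=E_{13}=E_{32}=1$. Given $a_1,a_2,a_3>0$, put
$$\Sigma=a_1+a_2,\qquad k_1=\frac{a_2+\gamma}\Sigma,\qquad k_2=\frac{a_1-\gamma}\Sigma,\qquad k_3=1.$$
Direct calculation shows that
$$\Lambda(a_1,a_2,a_3)=\sum_ik_i^2a_i=a_3+\frac\Sigma4+\frac{9-(a_1-a_2)^2}{4\Sigma}.\tag{8}$$
For $a_1,a_2\ge\gamma$, all partial derivatives of $\Lambda$ lie in $[0,1]$. Superscripts on vectors and matrices below denote blocks.

**Lemma 6.** *Suppose that there are signed tournaments of orders $h_1,h_2,h_3$ with values $a_1,a_2,a_3$, where $h_1+h_2-h_3=\pm1$. Then there is one of order $r=h_1+h_2+h_3$ with value $r-4/\Lambda(a_1,a_2,a_3)$.*

*Proof.* Denote the signed tournaments by $(B^i,t^i)$ and their vectors by $v^i$. We may assume that the entries of $t^1,t^2,t^3$ sum to $1,1,-1$, respectively. Let $B$ have diagonal blocks $B^i$ and off-diagonal blocks $E_{ii'}t^i(t^{i'})^\top$. Let $\sigma$ be $1$ on the first two blocks and $-1$ on the third.

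Then $B\mathbf1=0$ and $B\sigma=2u$, where $u=(t^1,-t^2,0)$. For $Y=(k_1v^1,k_2v^2,v^3)$, the blocks of $(\gamma I+B)Y$ are
$$(\gamma k_1+k_2a_2+a_3)t^1,\qquad(\gamma k_2-k_1a_1-a_3)t^2,\qquad(\gamma-k_1a_1+k_2a_2)t^3.$$
Thus $(\gamma I+B)Y=\Lambda u$. The vector $v$ of $(B,\sigma)$ satisfies $(\gamma I+B)(\sigma-v)=B\sigma$, so $\sigma-v=2Y/\Lambda$. Since $|Y|^2=\Lambda$ by (8), the lemma follows from (5). ∎

**Lemma 7.** *Let $B$ be a tournament matrix of order $h$. If $|(By)_j|\ge1$ for $n\ge1$ indices $j$, then $|y|^2\ge1/(h-\frac34n)$.*

*Proof.* Let $J$ be the set of these indices. After replacing $B$ and $y$ by $SBS$ and $Sy$ for a diagonal sign matrix $S$, we may assume $(By)_j\ge1$ on $J$. Split $J$ according to the sign of $y_j$. Let $\mu\ge\mu'$ be the sums of $|y_j|$ over the two parts, and let $\nu$ be the sum outside of $J$.

If $\mu>0$, average the inequalities over the first part with weights $|y_j|$. The terms within this part cancel by skew-symmetry, so $1\le\mu'+\nu$. This also holds if $\mu=0$. Hence
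$$1\le\tfrac12(\mu+\mu')+\nu\le|y|\sqrt{n/4+h-n}.\qquad∎$$

*Proof of Proposition 2.* **Claim (1):** By Lemma 6 and induction, $g_r$ is the value of a signed tournament, so $G(r)\ge g_r$.

Since $\Lambda\ge2$ whenever its arguments are at least $1$, induction gives $\max\{1,r-2\}\le g_r\le r$. As $\Lambda$ exceeds its third argument, we next get $g_r=r-O(1/r)$. Then (8) yields
$$\Lambda(g_{r_1},g_{r_2},g_{r_3})=r_3+\tfrac14(r-r_3)+O(1/r)=\tfrac58r+O(1),$$
which proves the claim.

**Claim (2):** Let $r$ be large and let $(B,\sigma)$ have order $r$, value $G(r)$, and vector $v$. Negating $\sigma$ if necessary, assume that $P=\{j:\sigma_j=1\}$ has even size. Its complement $N$ then has size $r_3$. The vector $u=B\mathbf1_P=-B\mathbf1_N$ has odd entries on $P$ and even entries on $N$. In particular, $B\sigma=2u\ne0$, so $\sigma\ne v$.

Put $L=4/(r-G(r))$ and $Y=\frac L2(\sigma-v)$. Then
$$(\gamma I+B)Y=Lu,\qquad|Y|^2=L,\qquad u^\top Y=\gamma.\tag{9}$$
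By Lemma 6,
$$L\ge\Lambda(G(h_1),G(h_2),G(r_3))\quad\text{for all odd }h_1,h_2\ge1\text{ with }h_1+h_2=|P|.\tag{10}$$
In particular, $L\ge r_3+\frac14|P|-O(1/r)\ge\frac58r-O(1)$.

**Step 1: Three blocks.** By (9), $|u_j|\le\sqrt{(r+5/4)/L}<2$. Hence $u_j=\pm1$ on $P$ and $u_j=0$ on $N$. Define
$$I_1=\{j\in P:u_jY_j>0\},\qquad I_2=P\setminus I_1,\qquad I_3=N,\qquad h_i=|I_i|.$$
Choose $t\in\{\pm1\}^r$ with $t=u$ on $I_1$, $t=-u$ on $I_2$, and $Y_j=t_j|Y_j|$ for all $j$. Let $\mu_i=\sum_{j\in I_i}|Y_j|$ and $S_i=\sum_{j\in I_i}Y_j^2$.

By (9), $\mu_1-\mu_2=\gamma$. If $\mu_2=0$, any row of (9) indexed by $P$ gives $L\le O(1)+\sqrt{r_3L}$. If $\mu_3=0$, it gives $L\le\sqrt{(|P|+5/4)L}$. Both contradict $L\ge\frac58r-O(1)$, so all $\mu_i$ are positive.

Put $\kappa_i=S_i/\mu_i$ and $a_i=\mu_i^2/S_i\in[1,h_i]$. Let $B^i,t^i,v^i$ be the restrictions of $B,t,Y/\kappa_i$ to $I_i$. Then
$$(t^i)^\top v^i=|v^i|^2=a_i,\qquad|t^i-v^i|^2=h_i-a_i.$$

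Call a pair $\{j,l\}$ with $j\in I_i$, $l\in I_{i'}$, and $i\ne i'$ *bad* if $B_{jl}\ne E_{ii'}t_jt_l$. For $i\in\{1,2\}$, let $\omega_i$ be the sum of $2|Y_jY_l|$ over all bad pairs that meet $I_i$. Multiplying row $j$ of (9) by $Y_j$ and summing over $I_1$ or $I_2$ gives
$$L\mu_1=\gamma S_1+\mu_1(\mu_2+\mu_3)-\omega_1,\qquad L\mu_2=-\gamma S_2+\mu_2(\mu_1+\mu_3)-\omega_2.$$
Divide these equations by $\kappa_1\Sigma$ and $\kappa_2\Sigma$, respectively, and add them. This gives $L=\sum_ik_i\kappa_ia_i-\omega$, where $\omega=(\omega_1/\kappa_1+\omega_2/\kappa_2)/\Sigma$. Since also $L=\sum_i\kappa_i^2a_i$, we infer from (8) that
$$L=\Lambda(a_1,a_2,a_3)-\sum_ia_i(\kappa_i-k_i)^2-2\omega.\tag{11}$$

**Step 2: There are few bad pairs.** We compare (8) and (11) with the bound $L\ge r_3+\frac14|P|-O(1/r)$. Since $\Sigma\ge2$, this first shows $\Sigma\ge|P|-O(1)$. Then $9/(4\Sigma)=O(1/r)$, so the same comparison gives
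$$h_i-a_i=O(1/r),\qquad a_1-a_2=O(1),\qquad\kappa_i-k_i=O(1/r),\qquad\omega=O(1/r).$$
It also gives $L=\frac58r+O(1)$, that is,
$$G(r)=r-\frac{32}{5r}+O(r^{-2}).\tag{12}$$
In particular, $h_1$ and $h_2$ are both $\frac12|P|+O(1)$. Moreover, $(\kappa_1,\kappa_2,\kappa_3)\to(\frac12,\frac12,1)$ and $|t^i-v^i|\to0$, so $|Y_j|=\Theta(1)$ uniformly in $j$. Every bad pair therefore contributes $\Omega(1/r)$ to $\omega$, and there are only $O(1)$ bad pairs. Call an index *clean* if it belongs to none of them.

**Step 3: Bounding the blocks.** Block $i$ of (9) has the form
$$(\gamma I+B^i)v^i=c_it^i+\eta^i,\tag{13}$$
where $c_i$ is a scalar and $\eta^i$ vanishes on clean indices and has $\ell_1$-norm $O(1)$. Multiplying by $(v^i)^\top$ shows $c_i=\gamma+O(1/r)$. Hence
$$B^iv^i=(c_i-\gamma)t^i+\gamma(t^i-v^i)+\eta^i$$
has $\ell_1$-norm $O(1)$, and its clean entries are uniformly $o(1)$.

Let $\tau_i=\mathbf1^\top t^i$. Evaluating $B\mathbf1_N=-u$ at a clean index of $I_1$ gives $\tau_3=-1$. Evaluating $B\mathbf1_P=u$ at a clean index of $I_3$ gives $\tau_1=\tau_2$. The same two equations show that
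$$B^1\mathbf1=(1-\tau_2)t^1,\qquad B^2\mathbf1=(\tau_1-1)t^2,\qquad B^3\mathbf1=0$$
hold exactly at clean indices and up to $O(1)$ at the others. Consequently,
$$(1-\tau_2)a_1=(v^1)^\top B^1\mathbf1+O(1)=-\mathbf1^\top B^1v^1+O(1)=O(1).$$
As $\tau_2$ is an integer, $\tau_1=\tau_2=1$. Thus all $h_i$ are odd, and $B^i\mathbf1$ vanishes at clean indices.

Let $P_i\subseteq I_i$ be the sign class of $t^i$ that has even size. At each of the $h_i/2-O(1)$ clean indices $j\in P_i$, the number $(B^it^i)_j=\pm2(B^i\mathbf1_{P_i})_j$ is twice an odd integer. Hence $|(B^i(t^i-v^i))_j|\ge2-o(1)$. Lemma 7 gives
$$h_i-a_i\ge\frac{4-o(1)}{\frac58h_i+O(1)}.$$
By Claim (1), it follows that $a_i\le G(h_i)+o(1/r)$.

**Step 4: The recursion.** By (11), Step 3, and (10),
$$L+2\omega\le\Lambda(G(h_1),G(h_2),G(r_3))+o(1/r)\le L+o(1/r).$$
Thus there are no bad pairs, and all indices are clean. Then $\eta^i=0$ and $c_i=\gamma$ in (13), so $(B^i,t^i)$ is a signed tournament of value $a_i$. Hence $a_i\le G(h_i)$, and (10) and (11) give $L=\Lambda(G(h_1),G(h_2),G(r_3))$.

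For splits of $|P|$ with $h_1-h_2=O(1)$, equations (8) and (12) show that this expression equals
$$C_r-\frac{(h_1-h_2)^2}{4|P|}+O(r^{-2}),$$
where $C_r$ does not depend on the split. By (10), our split must be the most balanced one, so $\{h_1,h_2\}=\{r_1,r_2\}$. This proves the recursion.

Finally, subtracting the recursions for $G(r)$ and $g_r$ gives
$$0\le G(r)-g_r\le O(r^{-2})\max_i\big(G(r_i)-g_{r_i}\big).$$
Since $r_i=\Theta(r)$, any bound $O(r^{-k})$ on this difference improves to $O(r^{-k-2})$. Starting from Claim (1), induction on $k$ completes the proof. ∎
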